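\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\des}{des}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\title{Almost all matroids are not Ehrhart positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
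We prove that, for large $n$, the proportion of matroids on $n$ elements whose base polytope is Ehrhart positive is at most $2^{-2^{n/\log_2 n}}$. We also determine the negative Ehrhart coefficients of almost every matroid: they are exactly those of degrees $2,3,\dots,J$, where $J=(1+o(1))\,n/\log_2 n$.
\end{abstract}

\maketitle

\section{Introduction}

For a lattice polytope $P\subset\mathbb{R}^n$, the count
\[
\ehr(P,t)=\#(tP\cap\mathbb{Z}^n)
\]
is a polynomial in the positive integer $t$, called the \emph{Ehrhart polynomial} of $P$ \cite{Ehr}. We call $P$ \emph{Ehrhart positive} if this polynomial has no negative coefficient. The \emph{base polytope} of a matroid $M$ on $[n]$ is the convex hull of the indicator vectors of its bases. We write $\ehr(M,t)$ for its Ehrhart polynomial, and we call $M$ Ehrhart positive when the polytope is.

De Loera, Haws and K\"oppe \cite{DHK} conjectured that every matroid is Ehrhart positive. Ferroni \cite{FerNot} found counterexamples, and attention has since turned to the question of how far positivity extends. It holds for uniform matroids \cite{FerHyp} and in rank two \cite{FJS}. McGinnis \cite{McG} gave a combinatorial model for the Ehrhart coefficients of hypersimplices and used it to treat a family of the panhandle matroids of \cite{Han}. Positivity was then proved for all panhandle matroids \cite{DMV}, for lattice path matroids \cite{FMP2}, and recently, by Li and Shao \cite{LS}, for all positroids and integral polypositroids. These classes contain a vanishing fraction of all matroids, so they leave open whether the original conjecture is true for a typical matroid.

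\begin{ques}\label{q}
What proportion of the matroids on $[n]$ is Ehrhart positive? Which Ehrhart coefficients of a typical matroid are negative?
\end{ques}

Let $m_n$ be the number of matroids on $[n]$. A property holds for \emph{almost all} matroids if it fails for $o(m_n)$ of them. Throughout, logarithms are to base $2$ and $n$ is sufficiently large.

Our first main result, Theorem~\ref{thm:rare}, states that at most
\[
2^{-2^{n/\log n}}\,m_n
\]
matroids on $[n]$ are Ehrhart positive. Our second, Theorem~\ref{thm:signs}, states that for almost every $M$ there is an integer $J=(1+o(1))\,n/\log n$ such that
\[
[t^j]\ehr(M,t)<0\quad\Longleftrightarrow\quad 2\le j\le J.
\]
It follows that the Ehrhart polynomial of almost every matroid has exactly two positive real zeros, one close to $0$ and one close to $1$.

The closest earlier work is \cite{FerNot}. The counterexamples there are sparse paving matroids with many circuit-hyperplanes, and the formula used to find them suggests that most sparse paving matroids are counterexamples as well. It is conjectured that almost all matroids are sparse paving \cite{MNWW}, but this is open. Pendavingh and van der Pol \cite{PvdP} proved that in almost all matroids only a fraction $O(\log^3 n/n)$ of the sets of size equal to the rank are dependent, and that the girth is $\Omega(\log n)$. These facts do not give the sign of an Ehrhart coefficient. Outside the paving case, such a coefficient is an alternating sum over chains of dependent sets, and a few dependent sets can form very many chains.

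We therefore need to bound the probability that a matroid has a large connected family of non-bases. We do this in Section~\ref{sec:count} by a switching argument in the style of Peierls: the family is deleted and then recorded, in many different ways, by circuit-hyperplanes placed in the space it occupied. Two ideas in this argument come from \cite{BPvdP,PvdP}. One is to let a single non-basis stand for many. The other is to read the circuit and the closure of that non-basis from its surroundings. In those papers the cost of the encoding depends only on $n$. Here it has to be small compared with the one family being deleted.

Section~\ref{sec:hyp} derives estimates for hypersimplices from the model of \cite{McG}. Section~\ref{sec:form} contains the formulas for Ehrhart polynomials, and the main theorems are proved in Section~\ref{sec:main}.

\section{Estimates for the Ehrhart coefficients of hypersimplices}\label{sec:hyp}

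Let $0<r<n$ and $s=n-r$. We write
\[
\Delta_{r,n}=\Big\{x\in[0,1]^n \;\Big|\; \sum_i x_i=r\Big\},\qquad u_j=[t^j]\ehr(\Delta_{r,n},t).
\]

\noindent\textbf{Notation for cyclic orders.} In a cyclic order of distinct integers, a \emph{descent} is an entry followed by a smaller one. Suppose there are $d$ descents and we insert a new integer $x$. Insertion between consecutive entries $a,b$ preserves the number of descents if $x$ lies on the arc running cyclically upwards from $a$ to $b$, and raises it by one otherwise. These arcs wind around $d$ times. Hence exactly $d$ gaps preserve the number of descents.

\begin{defi}
A \emph{$j$-configuration} is a triple $(\sigma,p,w)$ in which
\begin{itemize}
\item $\sigma$ is a permutation of $[n]$ with $j+1$ cycles;
\item $p$ is a cyclic order of these cycles, each cycle being represented by its least element;
\item $w$ gives each cycle $\mathfrak c$ an integer weight $0\le w(\mathfrak c)<|\mathfrak c|$, and $\des(p)+\sum_{\mathfrak c}w(\mathfrak c)=r$.
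\end{itemize}
\end{defi}

Cutting $p$ after the cycle that contains $1$ does not change the number of descents. It turns $j$-configurations into the $(1,\dots,1)$-compatible cycle-ordered, weighted permutations of type $(n,j+1,r)$ of \cite{McG}.

\begin{teo}[{\cite[Theorem 2.2]{McG}; see also \cite{FerHyp}}]
The number of $j$-configurations is $(n-1)!\,u_j$.
\end{teo}

\begin{lem}\label{lem:hyp}
We have $0\le u_j\le\binom{n}{j+1}$. If $n/3\le r\le 2n/3$, then also
\[
u_{j+1}\ge u_j/4\quad(1\le j\le n/12),\qquad u_j\ge 12^{-j-1}\quad(8\le j\le n-1).
\]
\end{lem}

\begin{proof}
If we ignore the condition involving $r$, there are $j!$ choices of $p$, and the pairs $(\sigma,w)$ are counted by the Lah number $\binom{n-1}{j}\frac{n!}{(j+1)!}$. This gives the upper bound.

For the second bound, take a $j$-configuration and put $d=\des(p)$ and $d'=j+1-d$. Choose an element $x$ that is not the least element of its cycle $\mathfrak c$. Remove it from $\mathfrak c$, make it a fixed point of weight $0$, and insert this new cycle into $p$. We obtain a $(j+1)$-configuration in each of two cases.
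\begin{itemize}
\item We use one of the $d$ gaps that preserve the number of descents, and $w(\mathfrak c)\le|\mathfrak c|-2$. There are at least $\sum_{\mathfrak c}(|\mathfrak c|-1-w(\mathfrak c))=s-d'$ choices of $x$.
\item We use one of the other $d'$ gaps, $w(\mathfrak c)\ge1$, and we lower $w(\mathfrak c)$ by one. There are at least $\sum_{\mathfrak c}w(\mathfrak c)=r-d$ choices of $x$.
\end{itemize}
Since $d,d'\le j\le n/12$, there are at least $(j+1)n/4$ moves. A move and its starting point are determined by the result, the fixed point $x\ne1$, and $\sigma^{-1}(x)$. So each result occurs at most $(j+1)n$ times.

For the third bound, put $d=\lfloor (j+1)r/n\rfloor$ and $d'=j+1-d$. Then $d\le r$, $d'\le s$, and $k=\min(d,d')\ge j/4$. Build a cyclic order with $d$ descents and $d'$ ascents by inserting the entries in increasing order. Start with one descent and one ascent, add an ascent and a descent alternately until there are $k$ of each, and then add the rest. This can be done in
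\[
k!\,(k-1)!\,k^{j+1-2k}\ge k^je^{-j-1}
\]
ways. The number of permutations $\sigma$ with $j+1$ cycles is $(n-1)!$ times the $j$th elementary symmetric function of $1,\frac12,\dots,\frac1{n-1}$. It is therefore at least $(n-1)!\binom{n-1}{j}(n-1)^{-j}\ge(n-1)!\,j^{-j}$. Each $\sigma$ has a weighting of total weight $r-d$, because $0\le r-d\le n-j-1$. Thus $u_j\ge(4e)^{-j}/e$.
\end{proof}

\section{Formulas for Ehrhart polynomials of matroids}\label{sec:form}

\noindent\textbf{Notation for matroids.} We follow \cite{Ox}. Let $M$ have ground set $[n]$, rank $r$ and corank $s=n-r$, with $0<r<n$. Two $r$-sets are \emph{adjacent} if they share $r-1$ elements, and a family of $r$-sets is \emph{stable} if no two of its members are adjacent. A \emph{non-basis} is a dependent $r$-set. By a \emph{component} of $M$ we always mean a connected component of its set of non-bases under adjacency. The components with one member are the circuit-hyperplanes, and $\lambda=\lambda(M)$ denotes their number.

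For $B\subseteq[n]$, let $\bl B$ be the family of $r$-sets that contain $B$ or are contained in $B$. The \emph{depth} of $B$ is $\dep(B)=\big||B|-r\big|$.

\begin{defi}
A \emph{block} of $M$ is a circuit with fewer than $r$ elements or a hyperplane with more than $r$ elements. A non-basis is \emph{simple} if it has rank $r-1$. We call $M$ \emph{shallow} if all its blocks have depth $1$ and all its non-bases are simple.
\end{defi}

These notions are preserved when we pass to the dual matroid and take complements. For a block $B$, the family $\bl B$ is connected and consists of non-bases. It therefore lies in one component $K$, and we call $B$ a \emph{block of $K$}.

A simple non-basis $X$ contains a unique circuit $C(X)$ and lies in a unique hyperplane $H(X)$. These are the only possible blocks $B$ with $X\in\bl B$. Let $Y$ be a non-basis adjacent to $X$. Then $X\cap Y$ is either dependent or a basis of $H(X)$, and accordingly
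\begin{equation}\label{eq:adj}
C(X)\subseteq X\cap Y\qquad\text{or}\qquad X\cup Y\subseteq H(X).
\end{equation}
In particular, $X,Y\in\bl B$ for some block $B$.

Write $F_j$ for the coefficient of $t^j$ in a polynomial $F$, and put
\[
D(t)=\ehr(\Delta_{r,n},t)-\ehr(M,t).
\]
For $x\in t\Delta_{r,n}$, let $f_x(S)=t\rk(S)-\sum_{i\in S}x_i$. We say that $x$ \emph{violates} $S$ if $f_x(S)<0$. By the inequality description of the base polytope, $D(t)$ counts the lattice points of $t\Delta_{r,n}$ that violate some set. In particular, $D(1)$ is the number of non-bases. A violated set is dependent and non-spanning. If $Z$ minimizes $f_x$, then submodularity gives
\begin{equation}\label{eq:sub}
f_x(S\cup Z)\le f_x(S)\quad\text{and}\quad f_x(S\cap Z)\le f_x(S)\qquad\text{for all }S.
\end{equation}

We begin with a general obstruction to positivity. Its proof uses an expansion over chains, as in \cite{DF}, and a decomposition into fences, as in \cite{FMP2}. We need one result of Ferroni, Morales and Panova, the ribbon case of \cite[Theorem 1.1]{FMP1}: \emph{the number of sequences in $[t]^k$ with a prescribed weak inequality between each two consecutive terms is a polynomial in $t$ with nonnegative coefficients.}

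\begin{teo}\label{thm:obs}
If $M$ is Ehrhart positive and all its blocks have depth at most $n/(100\log n)$, then $M$ has at most $2^{0.9n}$ non-bases.
\end{teo}

\begin{proof}
For a nonempty chain $\Gamma$ of subsets of $[n]$, let $V_\Gamma(t)$ count the lattice points of $t\Delta_{r,n}$ that violate every member of $\Gamma$. If $x$ violates some set, then by \eqref{eq:sub} the relations $S\subseteq S\cup Z\supseteq Z$ contract the poset of sets violated by $x$ to a point. Its Euler characteristic is $1$, so
\[
D(t)=\sum_\Gamma(-1)^{|\Gamma|-1}V_\Gamma(t).
\]

We claim that $V_\Gamma$ is a polynomial with nonnegative coefficients. Relabel $[n]$ so that the members of $\Gamma$ are initial segments. Write $x_1+\dots+x_i=t(y_i-1)+z_i$ with $y_i\in\mathbb Z$ and $z_i\in[t]$, so that $y_0=0$, $y_n=r$ and $z_0=z_n=t$. The condition $0\le x_i\le t$ says that
\[
(y_i=y_{i-1}\text{ and }z_{i-1}\le z_i)\qquad\text{or}\qquad(y_i=y_{i-1}+1\text{ and }z_{i-1}\ge z_i).
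\]
A member $S$ of $\Gamma$ is violated exactly when $y_{|S|}>\rk(S)$, which is a condition on $y$ alone. Fix $y$. The initial run of prescribed inequalities $\le$ and the final run of prescribed inequalities $\ge$ force the terms of $z$ in them to equal $t$. These terms impose no condition on the remaining ones. The claim follows from the result quoted above by summing over $y$.

Let $\ell=\lfloor n/(100\log n)\rfloor$. A dependent non-spanning set $S$ satisfies $r-\ell\le|S|\le r+\ell$ and $\rk(S)\ge r-\ell-1$. So at most $(2n+1)^{2\ell}$ chains of such sets have least member $S$. A point of $2\Delta_{r,n}$ that violates $S$ is within $\ell_1$-distance $6\ell+4$ of twice the indicator vector of $S$. Hence
\[
\sum_{j\ge n/4}|D_j|\le 2^{-n/4}\sum_\Gamma V_\Gamma(2)\le 2^{3n/4}(2n+1)^{8\ell+4}\le 2^{0.85n}.
\]
Ehrhart positivity means that $D_j\le u_j$ for all $j$. By Lemma~\ref{lem:hyp},
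\[
D(1)\le\sum_{j<n/4}\binom n{j+1}+2^{0.85n}\le 2^{0.9n}.\qedhere
\]
\end{proof}

To find the signs of individual coefficients we need an exact formula. Put $P_0=1$ and, for $k,a,b\ge1$,
\[
P_k=\binom{t+k-1}{k}=\frac tk\prod_{i=1}^{k-1}\Big(1+\frac ti\Big),\qquad
T_{a,b}=\sum_{v=0}^{t-1}\binom{v+a-1}{a-1}\binom{v+b-1}{b-1}.
\]
The polynomial $T_{a,b}$ is the Ehrhart polynomial of the minimal matroid of rank $a$ and corank $b$, evaluated at $t-1$. By \cite[Theorem 1.6]{FerMin},
\begin{equation}\label{eq:T}
T_{a,b}=P_b\sum_{i=0}^{a-1}\theta_iP_i,\qquad \theta_i=\binom{b-1+i}{i}\Big/\binom{a+b-1}{a-1}.
\end{equation}
For $r,s\ge2$, define
\begin{align*}
A_{r,s}&=\sum_{i=2}^{s}P_i\,T_{r-1,s+1-i}+(t+s+1)\,T_{r-1,s}-s\,T_{r-1,s+1},\\
R_{r,s}&=2\,T_{r,s}+\Big(1-\frac1r-\frac1s\Big)(t-1)P_{r-1}P_{s-1}.
\end{align*}
When there are no blocks, the next formula is Ferroni's formula for sparse paving matroids \cite{FerNot}. For paving matroids see \cite{Han}.

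\begin{teo}\label{thm:formula}
Let $M$ be shallow, with $r,s\ge2$. Suppose that $c$ of its blocks are circuits, that $h$ are hyperplanes, and that there are $\pi=\pi(M)$ pairs of blocks $C\subsetneq H$. Then
\[
D=\lambda\,T_{r,s}+c\,A_{r,s}+h\,A_{s,r}-\pi\,R_{r,s}.
\]
\end{teo}

\begin{proof}
Let $\mathcal Z$ consist of the blocks and the circuit-hyperplanes. Every other dependent non-spanning set is a non-basis $X$ for which $C(X)$ or $H(X)$ is a block, and the value of $f_x$ on that block is at most $f_x(X)$. So if $x$ violates some set, then $f_x$ has a minimizer $Z\in\mathcal Z$.

Suppose $x$ also violates $S\in\mathcal Z$. By \eqref{eq:sub} it violates $S\cap Z$ and $S\cup Z$, so both have size between $r-1$ and $r+1$. If $S$ and $Z$ were incomparable, they would be adjacent circuit-hyperplanes, which is impossible. The comparability graph on the violated members of $\mathcal Z$ is therefore a star, with one more vertex than edges. It remains to count the points that violate one given member of $\mathcal Z$, or one given pair.

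For a circuit-hyperplane $X$, summing over $v=\sum_{i\notin X}x_i=\sum_{i\in X}(t-x_i)<t$ gives $T_{r,s}$.

A circuit $C$ of size $r-1$ is violated when $v=\sum_{i\in C}(t-x_i)<t$. The other $s+1$ coordinates sum to $t+v$, so the count is
\[
\sum_{v=0}^{t-1}\binom{v+r-2}{r-2}\left[\binom{t+v+s}{s}-(s+1)\binom{v+s-1}{s}\right].
\]
This equals $A_{r,s}$, because $\binom{t+v+s}{s}=\sum_{i=0}^sP_i\binom{v+s-i}{s-i}$ and $\binom{v+s-1}{s}=\binom{v+s}{s}-\binom{v+s-1}{s-1}$. Dually, a hyperplane of size $r+1$ gives $A_{s,r}$.

For a pair $C\subsetneq H$, let $v$ be as above and let $v'=\sum_{i\notin H}x_i$. The two coordinates in $H\setminus C$ sum to $t+v-v'$, so the count is
\[
\sum_{0\le v,v'<t}\binom{v+r-2}{r-2}\binom{v'+s-2}{s-2}\big(t+1-|v-v'|\big).
\]
Write the last factor as $2(t-\max(v,v'))+(v+v'-t+1)$. The first part contributes $2T_{r,s}$. The binomial weights have total $P_{r-1}P_{s-1}$, and the weighted means of $v$ and $v'$ are $(t-1)(1-1/r)$ and $(t-1)(1-1/s)$. The count is therefore $R_{r,s}$.
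\end{proof}

Let $\cC$ be the set of nonnegative linear combinations of products $P_aP_bP_k$ with $0\le a,b,k\le n$.

\begin{lem}\label{lem:coef}
Let $n/3\le r\le2n/3$, $T=T_{r,s}$ and $R=R_{r,s}$.
\begin{enumerate}[\rm(a)]
\item The polynomials $T$, $A_{r,s}$ and $A_{s,r}$ belong to $\cC$.
\item If $F\in\cC$ and $j\ge3$, then $0\le F_{j+1}\le\frac{3\log n}{j-2}F_j$.
\item For $2\le j\le n/3$ we have $T_j\ge n^{-j-2}/4$.
\item We have $|R_j|\le(n+6)T_j$ for all $j$, and $|R_j|\le(8j+6)T_j$ for $j\le n/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $b$ by $b+1$ in \eqref{eq:T} multiplies $\theta_i$ by $\frac{(b+i)(b+1)}{b(a+b)}$, and $(b+1)P_{b+1}=(t+b)P_b$. Hence
\[
(t+b)T_{a,b}-b\,T_{a,b+1}=\frac{b+1}{a+b}\,P_{b+1}\sum_{i=0}^{a-1}(a-i)\theta_iP_i.
\]
Together with \eqref{eq:T}, this proves (a).

Each generator of $\cC$ is a positive multiple of $t^q\prod_i(1+\xi_it)$, where $q\le3$, $\xi_i>0$ and $\sum\xi_i\le3\log n$. The elementary symmetric functions of the $\xi_i$ satisfy $(k+1)e_{k+1}\le e_1e_k$, which proves (b).

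Put $Q=P_{r-1}P_{s-1}$. The last term of \eqref{eq:T} for $T$ is $\frac{t+s-1}{n-1}Q$, so $Q_j\le4T_j$ and $Q_{j-1}\le nT_j$. Moreover $Q=Q_2\,t^2\prod_{i=1}^{n-4}(1+\xi_it)$, with $Q_2\ge n^{-2}$ and $\xi_i\ge1/n$. Thus $ke_k\ge\frac{n-3-k}{n}e_{k-1}$, and so $Q_{j-1}\le2jQ_j$ for $j\le n/3$. This gives (c). It also gives (d), since $|R_j|\le2T_j+Q_j+Q_{j-1}$.
\end{proof}

\section{Counting matroids with a large component}\label{sec:count}

Let $N=\binom n{\lfloor n/2\rfloor}$, and let $i(K)$ be the number of stable subfamilies of a family $K$ of $r$-sets. Adjacent sets have different sums modulo $n$, as observed in \cite{GS}. Also, every stable family is the set of non-bases of a matroid. Hence
\begin{equation}\label{eq:GS}
i(K)\ge2^{|K|/n},\qquad m_n\ge2^{N/n}.
\end{equation}
We also use the bound $\log m_n\le(2+o(1))N/n$ of \cite{BPvdP}, and the following encoding. In it, $U(M)$ is the set of non-bases of $M$ that are not circuit-hyperplanes, and $\zeta=57N\log^2n/n^2$.

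\begin{teo}[{\cite[Lemmas 2.11 and 3.3]{PvdP}}]\label{thm:PvdP}
Fix $0<r<n$. To each rank-$r$ matroid $M$ on $[n]$ without loops or coloops one can assign a label $\omega$ from a fixed set of size at most $2^\zeta$, an integer $q\ge0$, a family $I$ of $r$-sets, and at least $2^q$ families $I'$, each consisting of $q$ $r$-sets outside $I$, with the following properties. For each $I'$, the family $I\cup I'$ is stable, the pair $(\omega,I\cup I')$ determines $M$, and the pair $(\omega,I')$ determines $U(M)$.
\end{teo}

Call $M$ \emph{admissible} if $n/3\le r\le2n/3$, its girth and cogirth are at least $100$, and $\lambda(M)\ge2^n/n^3$. The next lemma follows the reasoning of \cite{PvdP}, but keeps track of the size of the exceptional set.

\begin{lem}\label{lem:adm}
At most $2^{-2^n/n^8}m_n$ matroids on $[n]$ are not admissible.
\end{lem}

\begin{proof}
First fix $r$ and consider matroids without loops or coloops. Counting the pairs $(\omega,I\cup I')$ shows that at most $2^{-\zeta}m_n$ of them have $q>2\zeta$. Among the others, $U(M)$ takes at most $n^{5\zeta}$ values.

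The circuit-hyperplanes of $M$, together with any stable subfamily of $U(M)$, form a stable family. So by \eqref{eq:GS}, a given value $U$ occurs for at most $2^{-|U|/n}m_n$ matroids. Thus at most $2^{-\zeta}m_n$ of the remaining matroids have $|U(M)|\ge N/n^{0.6}$. Also, at most $n^{5\zeta+2N/n^{1.5}}\le2^{-\zeta}m_n$ of them have $\lambda\le N/n^{1.5}$.

All the rest are admissible. Indeed, $\lambda>N/n^{1.5}$ forces $n/3\le r\le2n/3$. No $(r-1)$-set lies in two circuit-hyperplanes, so $\binom nr\ge(s+1)\lambda\ge N/(3\sqrt n)$. A circuit or cocircuit with fewer than $100$ elements would then give $|U(M)|\ge4^{-100}\binom nr>N/n^{0.6}$. Summing over $r$, we have excluded at most $3n2^{-\zeta}m_n$ matroids.

At most $4n^2m_{n-2}\le2^{(1/2+o(1))N/n}$ matroids have two or more elements that are loops or coloops. The number with exactly one such element is $2n$ times the number of matroids $M_0$ on $[n-1]$ with none. The non-admissible $M_0$ are covered by the bound just proved. If $M_0$ is admissible of rank $r$, choose greedily $2^{n-1}/n^7$ or more circuit-hyperplanes that pairwise share at most $r-3$ elements. No two of them meet in a flat of rank $r-2$. So every subfamily is a linear subclass, and these subclasses give distinct single-element extensions of $M_0$ \cite{Cra}. Hence there are at most $2^{-2^{n-1}/n^7}m_n$ admissible $M_0$. Adding these bounds proves the lemma.
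\end{proof}

From now on $K$ is a component with more than one member, and $K_1$ is the set of its simple members. For a block $B$ of $K$, let $\deg(B)=|\bl B\cap K_1|$. Each simple non-basis is counted by at most two blocks, so
\begin{equation}\label{eq:deg}
\sum_B\deg(B)\le2|K_1|.
\end{equation}
Part (a) of the next lemma is a consequence of \cite[Lemma 1.2]{PvdP}.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $I\subseteq K$ is stable, then replacing $K$ by $I$ in the set of non-bases of $M$ gives the set of non-bases of a matroid $M_I$.
\item The family $K_1$ is nonempty and connected.
\item If $M$ has girth and cogirth at least $g$, then $\deg(B)\ge\binom{g+\dep(B)}{g}$ for every block $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose basis exchange fails in $M_I$ for $X,Y$ and $x\in X\setminus Y$. Then the sets $X-x+y$ with $y\in Y\setminus X$ are pairwise adjacent non-bases of $M_I$, and there are at least two of them. So they lie in a component $K'\ne K$ of $M$. The set $X$ is adjacent to $K'$ but not in it, so it is a basis of $M$. The hyperplane $H=\cl(X-x)$ of $M$ contains $Y$, and hence $Y\in\bl H\subseteq K'$. This is a contradiction.

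(b) The simple non-bases containing a circuit $C$ with $|C|\le r$ correspond to the bases of the truncation of $M/C$. They therefore form a nonempty connected family. The dual statement holds for a hyperplane $H$ with $|H|\ge r$. If $C\subseteq H$, these two families meet: for $x\in C$, extend $C-x$ to a basis of $H$ and add $x$. So for each $Y\in K$, the union of these families over all $C\subseteq Y$ and all $H\supseteq Y$ is a nonempty connected part of $K_1$. It contains $Y$ if $Y$ is simple. Adjacent non-bases contain a common circuit or lie in a common hyperplane, so their unions meet.

(c) By duality let $B$ be a circuit of depth $d$, so that it has corank $d+1$. Add $d$ elements to $B$, each outside the closure of the current set. A flat of corank $k\ge1$ misses at least $g+k-1$ elements. We thus obtain at least $(g+d)\cdots(g+1)/d!$ simple non-bases.
\end{proof}

\begin{defi}
Let $B$ be a block of $K$. A member of $\bl B$ is \emph{private} if it is simple and lies in $\bl{B'}$ for no other block $B'$. We call $B$ \emph{thin} if it has depth $1$ and at least $\sqrt n$ private members.

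A \emph{side} of $K$ is a set $S$ with $\bl S\subseteq K$ of one of the following two mutually dual kinds.
\begin{itemize}
\item $|S|=r-1$ and $\rk(S)=r-2$. Its \emph{own block} is the circuit it contains, and its \emph{opposite blocks} are the hyperplane blocks containing it.
\item $|S|=r+1$ and $\rk(S)=r-1$. Its own block is $\cl(S)$, and its opposite blocks are the circuit blocks contained in it.
\end{itemize}
A family $\cG$ of blocks of $K$ \emph{serves} $S$ if the own block of $S$ is thin or lies in $\cG$, or if an opposite block of $S$ lies in $\cG$. The \emph{weight} of $\cG$ is $\sum_{B\in\cG}\dep(B)$.
\end{defi}

\begin{lem}\label{lem:guide}
If $M$ is admissible, then some family $\cG$ of blocks of $K$ serves every side, contains all blocks of $K$ of depth at least $n^{0.1}$, and has weight at most $|K|/n^{1.3}$.
\end{lem}

\begin{proof}
Let $\cG_0$ consist of the blocks with $\dep(B)\ge n^{0.1}$ or $\deg(B)\ge n^{1.5}$. By Lemma~\ref{lem:basic}(c), each of them has $\dep(B)\le\deg(B)/n^{1.4}$. So $\cG_0$ has weight at most $2|K|/n^{1.4}$ by \eqref{eq:deg}.

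Let $S$ be a side not served by $\cG_0$. By duality assume $|S|=r-1$, and let $C$ be its own block. The hyperplanes containing $S$ cover $[n]$, and each has fewer than $n^{0.1}+1$ elements outside $S$. So there are at least $n^{0.9}/4$ of them. Choose an element outside $\cl(S)$ from each. If there were some $x\in S\setminus C$, then every two chosen elements $a,a'$ would give a simple non-basis $S-x+a+a'$ containing $C$, and $C$ would lie in $\cG_0$. Hence $S=C$.

A hyperplane of size $r$ containing $C$ is a private member of $\bl C$, and $C$ is not thin. So $S$ has at least $n^{0.9}/5$ opposite blocks $H$. Each of them has degree at least $r-1\ge n/4$. To see this, take a simple $X$ with $C\subset X\subset H$ and an element $y\in H\setminus X$, and consider the sets $X-x+y$ for $x\in C$.

By \eqref{eq:deg}, at most $8|K|/n$ blocks outside $\cG_0$ have degree at least $n/4$. Add each of them to $\cG_0$ independently with probability $n^{-1/2}$. Then add every side that is still not served; we have seen that such a side is a block of depth $1$. As $K$ has at most $2|K|$ blocks, the expected total weight is at most
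\[
2|K|/n^{1.4}+8|K|/n^{1.4}+2|K|\exp(-n^{0.4}/5)\le|K|/n^{1.3}.\qedhere
\]
\end{proof}

The next lemma is the main step. It gives two ways of recording $K$. The first is efficient when the integer $\mu$ is large, and the second when it is small.

\begin{lem}\label{lem:switch}
Let $g\ge100$ and $\gamma=\min(g/2,n^{1/4})$. Consider all pairs $(M,K)$ in which $M$ is admissible with girth and cogirth at least $g$, and $K$ is a component with $|K|>1$. Let $L$ be the smaller of $n^{0.1}$ and the largest depth of a block of $K$. Then there are integers $\mu=\mu(M,K)\ge0$ such that
\begin{align}
\sum_{(M,K)}\gamma^{\mu}\,2^{-|K|/n^{1.25}}&\le4^nm_n,\label{eq:first}\\
\sum_{(M,K)}i(K)\,n^{-10L\mu}\,2^{-|K|/n^{1.25}}&\le4^nm_n.\label{eq:second}
\end{align}
\end{lem}

\begin{proof}
It suffices to fix $r$ and prove both bounds with $m_n$ replaced by the number $m_{n,r}$ of rank-$r$ matroids on $[n]$.

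For a family $W$ of $r$-sets, let $W^+$ consist of $W$ and all its neighbors. For a family $\cL$ of sets of size different from $r$, let $W(\cL)$ be the union of the following families:
\begin{itemize}
\item $\bl B$, for each $B\in\cL$;
\item $\bl S$, for each $(r-1)$-set $S$ contained in two members of $\cL$ of size greater than $r$;
\item $\bl S$, for each $(r+1)$-set $S$ containing two members of $\cL$ of size less than $r$.
\end{itemize}
This definition does not refer to a matroid. If $\cL$ consists of blocks of $K$, then $W(\cL)\subseteq K$, since two hyperplanes meet in a set of rank at most $r-2$, and dually.

\smallskip
\noindent\emph{Step 1: exploring $K$.} Fix $(M,K)$, a basis $X_0$ of $M$, a block $B_0$ of $K$, and a family $\cG$ as in Lemma~\ref{lem:guide}. Let $\tau$ be the number of thin blocks of $K$. Start with $\cL=\{B_0\}$ and $\cP=\cG$, and write $W=W(\cL)$. Repeatedly apply the first of the following moves that is available.
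\begin{enumerate}[(E1)]
\item If $B\in\cP\setminus\cL$ and $\bl B$ meets $W^+$, add $B$ to $\cL$.
\item If $B\notin\cL$ is thin and $\bl B$ meets $W$, add $B$ to $\cL$.
\item If $K_1\not\subseteq W$, proceed as follows.
\end{enumerate}

By Lemma~\ref{lem:basic}(b) there are adjacent $X,Y\in K_1$ with $X\notin W$ and $Y\in W$. By \eqref{eq:adj}, $X\cap Y$ or $X\cup Y$ is a side $S$. We describe the case $S=X\cap Y$; the other is dual.

The own block $C$ of $S$ is not in $\cL$, because $X\notin W$. Since (E1) and (E2) are unavailable, $C$ is neither in $\cP$ nor thin. So $S$ has an opposite block $H_0\in\cG$. As $\bl S\subseteq W^+$, every opposite block of $S$ that lies in $\cP$ also lies in $\cL$. As $X\notin W$, at most one opposite block lies in $\cL$. Thus $H_0\in\cL$, and no other opposite block is in $\cL\cup\cP$.

The sets $X_a=S+a$ with $a\notin H_0$ are simple non-bases, and there are at least $g$ of them. They satisfy $C(X_a)=C$ and $H(X_a)\notin\cL\cup\cP$. There are two cases.
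\begin{enumerate}
\item[(E3a)] If $H(X_a)$ is not a thin block for at least $g/2$ values of $a$, choose one such $X_a$. Call it an \emph{ordinary marker}, and add to $\cL$ those of $C(X_a)$, $H(X_a)$ that are blocks.
\item[(E3b)] Otherwise at least $g/4$ thin hyperplanes outside $\cL\cup\cP$ contain $S$, since each contains at most two of the $X_a$. Add one of them to $\cP$.
\end{enumerate}
After (E3b), move (E1) puts this hyperplane into $\cL$. Then $\bl S\subseteq W$, so all these thin hyperplanes enter $\cL$ before (E3) is used again. Hence (E3b) is used at most $4\tau/g\le\tau/25$ times.

The process ends with $K_1\subseteq W$. We then choose a private member of each thin block and call it a \emph{thin marker}. Let $I$ be the set of all markers. All choices other than those of the markers are made by a fixed rule.

The blocks of an ordinary marker are not thin, and they enter $\cL$ only when that marker is chosen. So no family $\bl B$, for $B$ a block, contains two markers. By \eqref{eq:adj}, $I$ is stable. Different sequences of choices give different sets $I$, because at the first difference the two chosen markers are adjacent. Let $\alpha$ be the least number of ordinary markers in any run, and put $\mu=\alpha+\tau$. There are at least $(g/2)^\alpha n^{\tau/2}$ possible sets $I$, and each determines the final family $\cP$.

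\smallskip
\noindent\emph{Step 2: a random list.} Independently of $M$, form a random family $\cR$ of subsets of $[n]$. Include each $r$-set with probability $1/2$ and each other set $B$ with probability $n^{-5\dep(B)}$, all independently. Say that $B$ is \emph{near} $K$ if $|B|\ne r$ and $\bl B$ meets $K^+$. The probabilities of the sets near $K$ add up to at most $|K^+|\sum_{d\ge1}n^{-4d}\le|K|/n^2$. Now take any family of blocks of $K$ of weight at most $|K|/n^{1.3}+y$. The probability that it is exactly the family of members of $\cR$ near $K$ is at least
\begin{equation}\label{eq:prob}
n^{-5y-5|K|/n^{1.3}}\,4^{-|K|/n^2}\ge n^{-5y}\,2^{-|K|/n^{1.25}}.
\end{equation}

Say that $\cR$ \emph{fits} $(M,K,I)$ if its members near $K$ are exactly those of the final $\cP$, and a thin marker lies in $\cR$ exactly when its block is a circuit. For a given $(M,K)$, the expected number of sets $I$ that $\cR$ fits is at least
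\begin{equation}\label{eq:exp}
(g/2)^\alpha\,n^{\tau/2}\cdot2^{-\tau}\,n^{-\tau/5}\,2^{-|K|/n^{1.25}}\ge\gamma^\mu\,2^{-|K|/n^{1.25}}.
\end{equation}

\smallskip
\noindent\emph{Step 3: decoding.} We claim that if $\cR$ fits $(M,K,I)$, then $\cR$ and $(M_I,B_0,X_0)$ determine $(M,K,I)$. For an $r$-set $X$ put
\begin{align*}
C'(X)&=X\setminus\{x\mid X\setminus B=\{x\}\text{ for some }B\in\cR\text{ with }|B|>r\},\\
H'(X)&=X\cup\{y\mid B\setminus X=\{y\}\text{ for some }B\in\cR\text{ with }|B|<r\}.
\end{align*}
Let $X$ be a marker. The sets $B$ occurring here are near $K$, so they are blocks. If a hyperplane contains $X-x$ but not $x$, then $X-x$ is dependent. Together with the dual fact, this gives
\[
C(X)\subseteq C'(X)\subseteq X\subseteq H'(X)\subseteq H(X).
\]
For a thin marker, each of $C'(X)$ and $H'(X)$ is therefore $X$ or the block of $X$.

For an ordinary marker, $C'(X)=C(X)$ and $H'(X)=H(X)$. Indeed, let $x\in X\setminus C(X)$. The own block $C(X)$ of the side $X-x$ is neither thin nor in $\cG$, so some hyperplane $B\in\cG$ contains $X-x$. Since $H(X)\notin\cG$, we have $x\notin B$. The argument for $H'(X)$ is dual. In particular, a marker with $C'(X)=H'(X)=X$ must be thin.

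Let $\cL'$ be the smallest family that contains $B_0$ and is closed under the following rules, where $W'=W(\cL')$.
\begin{enumerate}[(D1)]
\item If $B\in\cR$, $|B|\ne r$, and $\bl B$ meets $W'^+$, then $B\in\cL'$.
\item If $X\in W'^+$ is a non-basis of $M_I$, then those of $C'(X)$, $H'(X)$ that differ from $X$ belong to $\cL'$.
\item Suppose $X$ is a non-basis of $M_I$ with $C'(X)=H'(X)=X$, and $Y\in W'$ is adjacent to $X$. Then $X\cap Y\in\cL'$ if $X\in\cR$, and $X\cup Y\in\cL'$ otherwise.
\end{enumerate}
This family depends only on $\cR$, $M_I$ and $B_0$.

By induction, the rules produce only blocks of $K$. As long as this is so, $W'\subseteq K$, and every non-basis of $M_I$ in $W'^+$ is a marker. Rules (D1) and (D2) then give blocks of $K$ by what we have shown. In (D3), $X$ is a thin marker. By \eqref{eq:adj} its block $B$ satisfies $Y\in\bl B$, so the rule returns $B$.

Conversely, $\cL'$ contains the final $\cL$, by induction along the run. Move (E1) is covered by (D1), and (E3a) by (D2). In move (E2), the marker of $B$ has a neighbor in $W$, because $\bl B$ is a clique and $W$ has no isolated member. So (D2) or (D3) returns $B$.

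Thus $K_1\subseteq W'\subseteq K$. Delete $W'$ and the non-bases of $M_I$ from the family of all $r$-sets. This deletes every simple non-basis of $M$ and no basis. The bases of $M$ form a connected family, and every non-basis adjacent to a basis is simple. So the bases are the connected component of $X_0$ in what remains. This determines $M$, then $K$ from $B_0$, and then $I$, which proves the claim.

Every $\cR$ therefore fits at most $4^nm_{n,r}$ triples. Taking expectations and using \eqref{eq:exp} gives \eqref{eq:first}.

\smallskip
\noindent\emph{Step 4: the second bound.} For each $(M,K)$ fix a run with $\alpha$ ordinary markers, and let $\cL$ be its final family. The blocks of these markers are not in $\cG$, so they have depth at most $L$. Hence $\cL\setminus\{B_0\}$ has weight at most $|K|/n^{1.3}+2L\mu$.

Now let $I$ be any stable subfamily of $K$. Say that $\cR$ fits $(M,K,I)$ if its members near $K$ are exactly those of $\cL\setminus\{B_0\}$. Whenever a block $B$ entered $\cL$, the family $\bl B$ met $W^+$. So rule (D1) alone recovers $\cL$ from $B_0$. As before, $\cR$ and $(M_I,B_0,X_0)$ determine $(M,K,I)$. Taking expectations and using \eqref{eq:prob} gives \eqref{eq:second}.
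\end{proof}

\begin{prop}\label{prop:tail}
For every $k\ge2$, at most $2^{2n+1-k/n^{1.2}}m_n$ admissible matroids have a component with at least $k$ members.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:switch} with $g=100$. If $\mu\ge|K|/n^{1.2}$, then the term of $(M,K)$ in \eqref{eq:first} is at least $2^{|K|/n^{1.2}}$. Otherwise, by \eqref{eq:GS}, the logarithm of its term in \eqref{eq:second} is at least
\[
\frac{|K|}n-\frac{10|K|\log n}{n^{1.1}}-\frac{|K|}{n^{1.25}}\ge\frac{|K|}{n^{1.2}}.\qedhere
\]
\end{proof}

This is enough for Theorem~\ref{thm:rare}. For the signs of individual coefficients we need Theorem~\ref{thm:formula} to apply, with a small last term.

\begin{prop}\label{prop:typ}
Almost all matroids are admissible and shallow, and satisfy $\pi\le\lambda\sqrt{\log n}/n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:adm} and Proposition~\ref{prop:tail}, we may assume that $M$ is admissible and that $|K|<n^{2.25}$ for every component. A block of depth at least $3$ would have $|\bl B|\ge(n/3)^3/6$. So all blocks have depth at most $2$, and Lemma~\ref{lem:switch} applies with $g=\lceil n/4\rceil$, $\gamma=n^{1/4}$ and $L\le2$.

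Suppose $|K_1|\ge n^2/100$. By \eqref{eq:adj}, each member of $K_1$ has at most $2n$ neighbors in $K$. So we can choose $q=\lfloor n/500\rfloor$ pairwise non-adjacent members one at a time, with at least $n^2/200$ options at each step. This gives $i(K)\ge(n^2/200)^q/q!\ge n^q$. If $\mu\ge n/10^5$ we use \eqref{eq:first}, and otherwise we use \eqref{eq:second}. In either case the term of $(M,K)$ is at least $n^{n/10^6}$. Hence almost all matroids have $|K_1|<n^2/100$ for every component. We consider only these from now on.

Such a matroid is shallow. By Lemma~\ref{lem:basic}(c), a block of depth $2$ would have degree at least $n^2/32$, so all blocks have depth $1$. If a non-basis were not simple, its $r$ subsets of size $r-1$ would then all be circuits. Each would have degree at least $n/4$, giving $|K_1|\ge n^2/12$.

Let $K$ have $b$ blocks. Each has degree at least $n/3$, so $b\le0.06n$ by \eqref{eq:deg}. For distinct blocks, $\bl B$ and $\bl{B'}$ share two members if $B$ and $B'$ are comparable, and none otherwise. Thus each block has at least $n/5$ private members. By \eqref{eq:adj}, the comparability graph of the blocks of $K$ is connected.

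Choose a block $B_0$ of $K$, and let $I$ consist of one private member of each block. Then $I$ is stable and $\lambda(M_I)=\lambda(M)+b\le2\lambda(M)$. We claim that $(M_I,B_0)$ determines $(M,K,I)$. Given a block $B$ of $K$, consider the non-bases $X$ of $M_I$ in $\bl B^+\setminus\bl B$. By \eqref{eq:adj}, they are exactly the chosen members of the other blocks comparable with $B$. The block of $X$ is $B\cup X$ if $|B|<r$, and $B\cap X$ otherwise. Starting from $B_0$ we therefore find all blocks of $K$, which proves the claim.

The set $B_0$ differs in one element from a circuit-hyperplane of $M_I$. So each matroid $M_I$ arises at most $n\lambda(M_I)$ times. Giving each occurrence the weight $1/\lambda(M_I)$, we get
\[
\sum_{(M,K)\colon K\text{ has }b\text{ blocks}}\frac{b\,(n/5)^b}{2\lambda(M)}\le n\,m_n\qquad\text{for each }b.
\]
A component with $b$ blocks contributes at most $b^2$ to $\pi(M)$, and contributes nothing if $b\le1$. Hence
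\[
\sum_M\frac{\pi(M)}{\lambda(M)}\le2n\,m_n\sum_{b\ge2}b\,(5/n)^b=O(m_n/n).
\]
Markov's inequality completes the proof.
\end{proof}

\section{The signs of the Ehrhart coefficients}\label{sec:main}

We can now answer Question~\ref{q}.

\begin{teo}\label{thm:rare}
For all sufficiently large $n$, the proportion of matroids on $[n]$ that are Ehrhart positive is at most $2^{-2^{n/\log n}}$.
\end{teo}

\begin{proof}
An admissible matroid has more than $2^{0.9n}$ non-bases. If it is Ehrhart positive, then by Theorem~\ref{thm:obs} it has a block $B$ of depth at least $d=\lceil n/(100\log n)\rceil$. The component containing $\bl B$ has at least
\[
\binom{\min(r,s)+d}{d}\ge\Big(\frac n{3d}\Big)^d\ge2^{2n/\log n}
\]
members. By Lemma~\ref{lem:adm} and Proposition~\ref{prop:tail}, the proportion in question is at most
\[
2^{-2^n/n^8}+2^{\,2n+1-2^{2n/\log n}/n^{1.2}}\le2^{-2^{n/\log n}}.\qedhere
\]
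\end{proof}

\begin{teo}\label{thm:signs}
For almost every matroid $M$ on $[n]$ there is an integer $J=(1+o(1))\,n/\log n$ such that the coefficient of $t^j$ in $\ehr(M,t)$ is negative if and only if $2\le j\le J$.
\end{teo}

\begin{proof}
Let $M$ be as in Proposition~\ref{prop:typ}, and fix $0<\varepsilon<1/2$. All estimates below are uniform in $M$. The constant coefficient is $1$, and the linear Ehrhart coefficient of a matroid is never negative \cite{CL,JR}. For $2\le j\le n-1$ we must find the sign of $u_j-D_j$.

By Theorem~\ref{thm:formula} and Lemma~\ref{lem:coef}(a),
\[
D=G-\pi R,\qquad G=\lambda T+cA_{r,s}+hA_{s,r}\in\cC,
\]
and $G_j\ge\lambda T_j$ for all $j$. The bound on $\pi$ and Lemma~\ref{lem:coef}(d) give
\begin{equation}\label{eq:sand}
\tfrac12G_j\le D_j\le\tfrac32G_j\quad(0\le j\le2n/\log n),\qquad|D_j|\le nG_j\quad(\text{all }j).
\end{equation}

Suppose first that $2\le j\le(1-\varepsilon)n/\log n$. By Lemma~\ref{lem:coef}(c),
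\begin{equation}\label{eq:low}
D_j\ge\tfrac12\lambda T_j\ge2^nn^{-j-6}\ge2^{\varepsilon n}n^{-6}.
\end{equation}
On the other hand, $u_j\le\binom n{j+1}=2^{o(n)}$ by Lemma~\ref{lem:hyp}. So the coefficient is negative.

Suppose next that $(1+\varepsilon)n/\log n\le j\le n-1$. We have
\[
G_3\le G(1)=\lambda+c(s+1)+h(r+1)\le n2^n.
\]
By Lemma~\ref{lem:coef}(b) and Lemma~\ref{lem:hyp},
\begin{equation}\label{eq:high}
\frac{|D_j|}{u_j}\le n^2\,2^n\,12^{j+1}\,\frac{(3\log n)^{j-3}}{(j-3)!}=2^{\,n-(1-o(1))j\log n}<1.
\end{equation}
So the coefficient is positive.

Finally, let $n/(2\log n)\le j\le2n/\log n-1$. Then \eqref{eq:sand}, Lemma~\ref{lem:coef}(b) and Lemma~\ref{lem:hyp} give
\[
\frac{D_{j+1}}{D_j}\le\frac{9\log n}{j-2}<\frac14\le\frac{u_{j+1}}{u_j}.
\]
Thus $D_j/u_j$ is strictly decreasing on a range that overlaps both previous ranges. The indices with $D_j>u_j$ therefore form an interval $\{2,\dots,J\}$. Since $\varepsilon$ was arbitrary, $J=(1+o(1))\,n/\log n$.
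\end{proof}

\begin{cor}
Fix $0<\delta<1/2$. For almost every matroid $M$, the polynomial $\ehr(M,t)$ has exactly two positive real zeros. One lies in $(0,\delta)$ and the other in $(1-\delta,1)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:signs} and Descartes' rule of signs, there are at most two positive zeros. By \eqref{eq:sand} and \eqref{eq:high} we have $D_j\ge-u_j$ for all $j$. So for $t\in\{\delta,1-\delta\}$, Lemma~\ref{lem:hyp} and \eqref{eq:low} give
\[
\ehr(M,t)\le2\sum_ju_jt^j-D_2t^2\le\frac{2(1+t)^n}{t}-\frac{2^nt^2}{n^8}<0.
\]
The polynomial is positive at $t=0$ and at $t=1$, so it has a zero in each of the two intervals.
\end{proof}

\begin{rem}
Our results concern all matroids on $[n]$ together, and almost all of these have rank close to $n/2$. They do not address a random matroid of a prescribed small rank. Also, Theorem~\ref{thm:rare} does not decide whether the number of Ehrhart positive matroids is as small as $m_n^{o(1)}$. That would require an understanding of how a large component can offset the negative contribution of the circuit-hyperplanes.
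\end{rem}

\begin{thebibliography}{99}

\bibitem{BPvdP} N. Bansal, R. Pendavingh and J. van der Pol, \emph{On the number of matroids}, Combinatorica \textbf{35} (2015), 253--277.

\bibitem{CL} F. Castillo and F. Liu, \emph{On the Todd class of the permutohedral variety}, Algebr. Comb. \textbf{4} (2021), 387--407.

\bibitem{Cra} H. H. Crapo, \emph{Single-element extensions of matroids}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 55--65.

\bibitem{DHK} J. A. De Loera, D. C. Haws and M. K\"oppe, \emph{Ehrhart polynomials of matroid polytopes and polymatroids}, Discrete Comput. Geom. \textbf{42} (2009), 670--702.

\bibitem{DMV} D. Deligeorgaki, D. McGinnis and A. R. Vindas-Mel\'endez, \emph{Ehrhart bounds for panhandle and paving matroids through enumeration of chain forests}, arXiv:2311.01640.

\bibitem{DF} H. Derksen and A. Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. \textbf{225} (2010), 1840--1892.

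\bibitem{Ehr} E. Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

\bibitem{FerHyp} L. Ferroni, \emph{Hypersimplices are Ehrhart positive}, J. Combin. Theory Ser. A \textbf{178} (2021), 105365.

\bibitem{FerNot} L. Ferroni, \emph{Matroids are not Ehrhart positive}, Adv. Math. \textbf{402} (2022), 108337.

\bibitem{FerMin} L. Ferroni, \emph{On the Ehrhart polynomial of minimal matroids}, Discrete Comput. Geom. \textbf{68} (2022), 255--273.

\bibitem{FJS} L. Ferroni, K. Jochemko and B. Schr\"oter, \emph{Ehrhart polynomials of rank two matroids}, Adv. in Appl. Math. \textbf{141} (2022), 102410.

\bibitem{FMP1} L. Ferroni, A. H. Morales and G. Panova, \emph{Skew shapes, Ehrhart positivity and beyond}, arXiv:2503.16403.

\bibitem{FMP2} L. Ferroni, A. H. Morales and G. Panova, \emph{Ehrhart positivity for lattice path matroids}, arXiv:2605.22673.

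\bibitem{GS} R. L. Graham and N. J. A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{Han} D. Hanely, J. L. Martin, D. McGinnis, D. Miyata, G. D. Nasr, A. R. Vindas-Mel\'endez and M. Yin, \emph{Ehrhart theory of paving and panhandle matroids}, Adv. Geom. \textbf{23} (2023), 501--526.

\bibitem{JR} K. Jochemko and M. Ravichandran, \emph{Generalized permutahedra: Minkowski linear functionals and Ehrhart positivity}, Mathematika \textbf{68} (2022), 217--236.

\bibitem{LS} Y. Li and S. Shao, \emph{Polypositroids are Ehrhart positive}, arXiv:2611.36392.

\bibitem{MNWW} D. Mayhew, M. Newman, D. Welsh and G. Whittle, \emph{On the asymptotic proportion of connected matroids}, European J. Combin. \textbf{32} (2011), 882--890.

\bibitem{McG} D. McGinnis, \emph{Ehrhart positivity for a certain class of panhandle matroids}, arXiv preprint, March 2023.

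\bibitem{Ox} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem{PvdP} R. Pendavingh and J. van der Pol, \emph{On the number of bases of almost all matroids}, Combinatorica \textbf{38} (2018), 955--985. Numbering as in arXiv:1602.04763.

\end{thebibliography}

\end{document}
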